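\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Var}{V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multipliers and Markov semigroups]{Pointwise multipliers for Triebel--Lizorkin and Besov spaces of arbitrary Markov semigroups}
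\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov semigroups, pointwise multipliers, capacities, Besov spaces, Triebel--Lizorkin spaces, Lie groups}
\thanks{{\em Math Subject Classification} 46E35, 47D07, 31C15, 22E30}

\begin{abstract}
For an arbitrary Markov semigroup with a subinvariant measure, symmetric or not, we characterize by capacities the pointwise multipliers of the associated spaces $L^p_\alpha$, $F^{p,q}_\alpha$ and $B^{p,q}_\alpha$ for $p\in(1,\infty)$, $q\in[1,\infty]$ and $0<\alpha<2/p$. The constants do not depend on the semigroup, and the bound $2/p$ is optimal. On Lie groups, on manifolds with Ricci curvature bounded below and on Wiener space, the characterizations extend to $0<\alpha<2$.
\end{abstract}
\maketitle

\section{Introduction}
The pointwise multipliers of a function space $Y$ are the natural coefficients of differential equations posed in $Y$. On $\R^d$, Strichartz~\cite{Str} proved that for $\alpha>d/p$ the multipliers of the Sobolev space $L^p_\alpha$ are the functions which belong to it locally uniformly. This fails for $\alpha\leq d/p$, and the answer valid for every $\alpha>0$ is due to Maz'ya and Shaposhnikova~\cite{MS}: $f$ must be bounded, and the $p$-th power of its derivative of order $\alpha$ must be dominated, as a measure, by the Bessel capacity. Sickel~\cite{Sickel} treated Triebel--Lizorkin spaces, and Nguyen and Sickel~\cite{NS} settled the case of Besov spaces with $\alpha>d/p$.

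Much less is known in other settings. Bruno, Peloso and Vallarino~\cite{BPV} obtained analogues of the theorems of Strichartz and Nguyen--Sickel on Lie groups, and Calzi~\cite{Calzi} completed their Besov results and extended them to filtered Lie groups. These characterizations concern $\alpha>d/p$, and rely on group translations and Gaussian estimates. Even the more basic question of whether $L^p_\alpha\cap L^\infty$ is an algebra has been studied under geometric hypotheses, such as doubling and heat kernel bounds~\cite{CRTN,BCF}, and its answer can be negative on fractals~\cite{CR}. Nevertheless, Sobolev spaces and capacities make sense for every Markov semigroup~\cite{FK}, and so does the Maz'ya--Shaposhnikova condition.

We show that in low regularity the multiplier problem can be solved without any geometry. Let $\e^{-t\Ls}$ be any semigroup of positive operators which are contractive on $L^1(\mu)$ and on $L^\infty(\mu)$. We prove that, for $1<p<\infty$ and $0<\alpha<2/p$,
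\begin{equation}\label{intro}
\|f\|_{ML^p_\alpha}\asymp\|f\|_\infty+\sup_E\bigg(\frac{1}{\capa_{\alpha,p}(E)}\int_E|\Ls^{\alpha/2}f|^p\,d\mu\bigg)^{1/p},
\end{equation}
with constants depending only on $p$ and $\alpha$. Theorem~\ref{teoTL} gives the precise statement, together with its version for $F^{p,q}_\alpha$. Theorem~\ref{teoB} deals with $B^{p,q}_\alpha$ for $q\neq p$. We assume no symmetry, analyticity, locality, doubling or kernel bounds. The results thus apply to all Riemannian and sub-Riemannian manifolds, to the Dirichlet and Neumann Laplacians of arbitrary open sets, to graphs and fractals, and to kinetic operators such as $v\cdot\nabla_x-\Delta_v$. A special case is that bounded $\Ls$-harmonic functions are always multipliers.

The restriction on $\alpha$ belongs to the problem, since \eqref{intro} is false in general for $2/p\leq\alpha<2$ (Theorem~\ref{teosharp}). It can be relaxed to $\alpha<2$ under a variance estimate, which we verify on all connected Lie groups, under a lower curvature bound, and on Wiener space (Theorem~\ref{teowide}). We do not treat $\alpha\geq2$.

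The main new tool is Proposition~\ref{key}. It controls the quadratic increments of any function dominated by a potential, and follows from the convexity of $(a,w)\mapsto|a|^{p+1}/w$. It also gives the capacitary strong type inequality, which Ben Amor~\cite{BA} had obtained for abstract Bessel potential spaces under the hypothesis that they are contractive. Several classical ideas are used along the way: the smooth truncation of potentials of Maz'ya, Adams and Dahlberg, Hedberg's splitting at a scale depending on the point, and the Muckenhoupt--Wheeden inequality (for all these see~\cite{AH}), as well as Rubio de Francia's iteration and Maurey's minimax argument (see~\cite{GR}).

Section~\ref{Sec:prelim} describes the setting and constructs the potentials that we need. Sobolev and Triebel--Lizorkin spaces are the subject of Section~\ref{Sec:TL}, Besov spaces of Section~\ref{Sec:B}, and the range $\alpha<2$ of Section~\ref{Sec:wide}.

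\section{Setting and preliminaries}\label{Sec:prelim}
Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $\Omega$. By a \emph{Markov semigroup} we mean a strongly continuous semigroup $T_t=\e^{-t\Ls}$ of positive contractions of $L^1(\mu)$ which are also contractive for the $L^\infty$ norm. It acts on every $L^p$, and the adjoint operators $T_t^*$ are positive contractions of every $L^p$ too. Functions are real valued; the complex case follows by taking real and imaginary parts. Throughout,
\[
1<p<\infty,\qquad 1\leq q\leq\infty,\qquad s=\alpha/2\in(0,1).
\]
Before Section~\ref{Sec:wide}, the constants implicit in $\lesssim$ and $\asymp$ depend only on these exponents.

Let $R_t=(I+t\Ls)^{-1}=\int_0^\infty\e^{-\tau}T_{t\tau}\,d\tau$, and put
\[
P_j=R_{2^{-j}},\qquad D_j=I-P_j\qquad(j\geq0).
\]
For $0<a<b$ the resolvent identity reads
\begin{equation}\label{res}
R_a-R_b=(1-a/b)R_a(I-R_b)=(b/a-1)(I-R_a)R_b.
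\end{equation}
Thus $R_b=\frac abR_a+(1-\frac ab)R_aR_b$. It follows that $R_b1\leq R_a1$, that $R_a\leq\frac baR_b$ as positive operators, and that for $j>k\geq0$
\begin{equation}\label{dyadic}
P_jP_k\leq(1+2^{k-j+1})P_k\leq2P_k,\qquad P_j^2\leq4P_{j-1},\qquad D_jP_k=\frac{P_j-P_k}{2^{j-k}-1}.
\end{equation}
Since $P_jg\to g$ in $L^p$, every $g\in L^p$ can be written as
\begin{equation}\label{dec}
g=\sum_{k\geq1}P_kg_k,\qquad g_1=g,\quad g_k=\tfrac12D_{k-1}g\quad(k\geq2),
\end{equation}
where $P_kg_k=(P_k-P_{k-1})g$ for $k\geq2$.

By the Hopf--Dunford--Schwartz theorem~\cite[VIII.7]{DS}, the operator $Mg=|g|+\sup_tR_t|g|$ is bounded on $L^r$ for $1<r<\infty$, with a bound depending only on $r$. The same holds for the operator $M_*$ defined by $R_t^*$.

\subsection{The function spaces}
For $g$ in $L^p$ or in $L^\infty$ set
\[
\Gs_qg=\Big(\sum_{j\geq1}|2^{js}D_jg|^q\Big)^{1/q},
\]
with a supremum if $q=\infty$. For $g\in L^p$, let $\beta_0(g)=\|g\|_p$ and $\beta_j(g)=2^{js}\|D_jg\|_p$ for $j\geq1$. The Sobolev space $L^p_\alpha$ is the domain of $\Ls^s$ in $L^p$. Its norm, and the norms which define the Triebel--Lizorkin and Besov spaces, are
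\[
\|g\|_{L^p_\alpha}=\|g\|_p+\|\Ls^sg\|_p,\qquad\|g\|_{F^{p,q}_\alpha}=\|g\|_p+\|\Gs_qg\|_p,\qquad\|g\|_{B^{p,q}_\alpha}=\|\beta(g)\|_{\ell^q}.
\]
We use $I-R_t$ in place of $t\Ls T_t$ because $T_t$ need not be analytic. On $\R^d$ and on Lie groups the two choices give the same spaces for $1<q<\infty$, cf.~\cite{KU}; this plays no role in the proofs.

To apply $\Ls^s$ to bounded functions we use the Yosida approximations $\Ls_n=\Ls P_n$, $n\geq1$. After a change of variables, Balakrishnan's formula for their powers becomes
\begin{equation}\label{bal}
\Ls_n^s=\frac{\sin\pi s}{\pi}\int_\varepsilon^\infty(t-\varepsilon)^{-s}(I-R_t)\,\frac{dt}{t},\qquad\varepsilon=2^{-n}.
\end{equation}
This is a bounded operator on $L^p$ and on $L^\infty$. For the calculus of fractional powers we refer to~\cite[Chapter 3]{Haase}.

The letter $Y$ will stand for $F^{p,q}_\alpha$ or $L^p_\alpha$. Accordingly, we set
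\[
\Lambda_ng=\Big(\sum_{j=1}^n|2^{js}D_jg|^q\Big)^{1/q}\qquad\text{or}\qquad\Lambda_ng=|\Ls_n^sg|.
\]
The truncated norm $\|g\|_{(n)}=\|g\|_p+\|\Lambda_ng\|_p$ is finite for every $g\in L^p$. Finally, let
\[
H_ng=|g|+\max_{1\leq j\leq n}2^{js}|D_jg|.
\]

\begin{lemma}\label{basic}
Suppose $g\in L^p$. Then
\begin{itemize}
\item[(1)] $\|g\|_Y=\sup_n\|g\|_{(n)}=\lim_n\|g\|_{(n)}$, where $\|g\|_Y=\infty$ if $g\notin Y$;
\item[(2)] $\|H_ng\|_p\lesssim\|g\|_{(n)}$;
\item[(3)] $\|g\|_{F^{p,\infty}_\alpha}\lesssim\|g\|_Y\lesssim\|g\|_{F^{p,1}_\alpha}$.
\end{itemize}
\end{lemma}
\begin{proof}
Only the case $Y=L^p_\alpha$ needs a proof. We have $\Ls_n^s=\Ls^s(I+\varepsilon\Ls)^{-s}$, and the contractions $(I+\varepsilon\Ls)^{-s}$ tend strongly to $I$. As $L^p$ is reflexive and the graph of $\Ls^s$ is weakly closed, (1) follows.

For (2), let $h=\Ls_n^sg$ and $t\geq\varepsilon$. Then $(I-R_t)g=[\varepsilon+(t-\varepsilon)R_t]\Ls_n^{1-s}h$. Since $tR_t(I-R_\tau)=\tau(I-R_t)R_\tau$, for $\tau\geq\varepsilon$ we have
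\[
|[\varepsilon+(t-\varepsilon)R_t](I-R_\tau)h|\leq4\min(t,\tau)\,MMh.
\]
Formula~\eqref{bal} with exponent $1-s$ now gives $|(I-R_t)g|\lesssim t^sMMh$. This proves (2) and the first inequality in (3).

By~\eqref{res}, $|(I-R_t)g|\leq|D_jg|+P_j|D_jg|$ for $2^{-j-1}\leq t\leq2^{-j}$. Pairing~\eqref{bal} with $\phi\in L^{p'}$ we obtain
\[
\Big|\int\phi\,\Ls_n^sg\,d\mu\Big|\lesssim\|\phi\|_{p'}\|g\|_p+\int M_*\phi\,\Gs_1g\,d\mu,
\]
which gives the second inequality in (3).
\end{proof}

\subsection{Differences along the semigroup}
Each $R_t$ is given by a sub-probability kernel $R_t(x,dy)$. We make it a probability kernel by placing the missing mass at an extra point $\partial$, at which \emph{all functions on $\Omega$ are given the value $0$}. For a function $g$ on $\Omega$ and a function $\phi$ of two variables we write
\[
\Delta g=g(y)-g(x),\qquad\ov g=g(x)+g(y),\qquad\E_j\phi(x)=\int\phi(x,y)\,P_j(x,dy).
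\]
In particular $D_jg=-\E_j\Delta g$. We agree that $0/0=0$. If $B_t(f,g)(x)$ is the mean of $\Delta f\,\Delta g$ with respect to $R_t(x,dy)$, then
\begin{equation}\label{leibniz}
(I-R_t)(fg)=f\,(I-R_t)g+g\,(I-R_t)f-B_t(f,g).
\end{equation}
Moreover $\|B_t(f,g)\|_p\leq4\|f\|_\infty\|g\|_p$, and the inequalities after~\eqref{res} give
\begin{equation}\label{Bt}
|B_t(f,g)|\leq2\,\E_j|\Delta f\,\Delta g|\qquad(2^{-j-1}\leq t\leq2^{-j}).
\end{equation}
The next lemma is our substitute for gradient estimates.

\begin{lemma}\label{convex}
Suppose that $0<W\in L^p$, that $P_jW\leq(1+\theta)W$ for some $\theta\geq0$, and that $G/W$ is bounded. Then
\[
\int\E_j\frac{|\Delta G|^{p+1}}{\ov W}\,d\mu\lesssim\int\frac{|G|^p\,(|D_jG|+\theta|G|)}{W}\,d\mu.
\]
\end{lemma}
\begin{proof}
The function $\Theta(a,w)=|a|^{p+1}/w$ is of class $C^2$ on $\R\times(0,\infty)$. With $z=a\eta/w$, its second derivative in the direction $(\xi,\eta)$ is
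\[
\frac{|a|^{p-1}}{w}\big[p(p+1)\xi^2-2(p+1)\xi z+2z^2\big]\geq\frac{p^2-1}{2}\,\frac{|a|^{p-1}}{w}\,\xi^2.
\]
Since $\int_0^1(1-\tau)|a+\tau\xi|^{p-1}d\tau\gtrsim|\xi|^{p-1}$, Taylor's formula yields
\[
\frac{|a'-a|^{p+1}}{w+w'}\lesssim\Theta(a',w')-\Theta(a,w)-\nabla\Theta(a,w)\cdot(a'-a,w'-w).
\]
This remains true for $(a',w')=(0,0)$ if $\Theta(0,0)=0$. We apply it to the values of $(G,W)$ at $x$ and $y$, and average in $y$. With $F=\Theta(G,W)\in L^1$, we get
\[
\E_j\frac{|\Delta G|^{p+1}}{\ov W}\lesssim P_jF-F+(p+1)\frac{|G|^p}{W}|D_jG|+\frac FW(P_jW-W).
\]
It remains to integrate and use $\int P_jF\,d\mu\leq\int F\,d\mu$.
\end{proof}

\subsection{Potentials}
For $0\leq h\in L^p$ define the potential $U=\Is h$ and its partial sums by
\[
U=\sum_{k\geq0}2^{-ks}P_kh,\qquad U_j=\sum_{k=0}^j2^{-ks}P_kh.
\]
They are strictly positive if $h$ is. By~\eqref{dyadic},
\begin{equation}\label{pot}
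P_kU\lesssim U_k\leq U\quad(k\geq1),\qquad P_jU_k\leq(1+2^{k-j+1})U_k\quad(j>k).
\end{equation}
We need an inequality of Muckenhoupt--Wheeden type.

\begin{lemma}\label{MW}
Suppose $0\leq\nu\in L^{p'}$, and let $c_k=2^{-ks}P_k^*\nu$ for $k\geq0$. Then $\|\sum_kc_k\|_{p'}\lesssim\|\sup_kc_k\|_{p'}$.
\end{lemma}
\begin{proof}
Write $r=p'$, $V=\sum_kc_k\in L^r$, $V_j=\sum_{k\leq j}c_k$ and $m=\sup_kc_k$. Let $N$ be a positive integer. From $V^r\leq r\sum_jc_jV_j^{r-1}$ and $V_j\leq V_{j-2N}+2Nm$ we get
\begin{equation}\label{MW1}
\|V\|_r^r\lesssim N^{r-1}\|V\|_r\|m\|_r^{r-1}+\sum_{j\geq2N}\int c_jV_{j-2N}^{r-1}\,d\mu.
\end{equation}
Fix $j\geq2N$, and let $i=j-N$ and $W=V_{j-2N}$. Let $\pi(x)$ be the probability, for $P_i(x,dy)$, that $W(y)<W(x)/2$. Then $W^{r-1}\leq2^{r-1}P_i(W^{r-1})+\pi W^{r-1}$. Since $P_i^*c_j\leq2^{1-Ns}c_i$ by~\eqref{dyadic},
\begin{equation}\label{MW2}
\int c_jW^{r-1}d\mu\lesssim2^{-Ns}\int c_iV^{r-1}d\mu+\|c_j\|_r\Big(\int\pi W^rd\mu\Big)^{1/p}.
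\end{equation}
The quantity $W(x)^r-rW(x)W(y)^{r-1}+(r-1)W(y)^r$ is nonnegative, and is $\gtrsim W(x)^r$ when $W(y)<W(x)/2$. Integrating it against $P_i(x,dy)\,d\mu(x)$ gives
\[
\int\pi W^rd\mu\lesssim\int W^{r-1}(W-P_i^*W)\,d\mu\lesssim2^{-N(1-s)}\int c_iV^{r-1}d\mu.
\]
The last step holds because $W-P_i^*W\leq\sum_{k\leq i-N}2^{-ks}2^{k-i+1}P_i^*\nu$, by~\eqref{dyadic}.

We now sum~\eqref{MW2} over $j$, using H\"older's inequality and $\sum_j\|c_j\|_r^r\leq\|V\|_r^r$. The sum in~\eqref{MW1} is thus $\lesssim(2^{-Ns}+2^{-N(1-s)/p})\|V\|_r^r$, and can be absorbed if $N$ is large.
\end{proof}

\begin{proposition}\label{majorant}
For every nonzero $g\in Y$ there are $0<h\in L^p$ and $u\in F^{p,1}_\alpha$ such that, with $U=\Is h$,
\[
|g|\leq U\leq u\lesssim U,\qquad\|h\|_p+\|u\|_{F^{p,1}_\alpha}\lesssim\|g\|_Y.
\]
\end{proposition}
\begin{proof}
For a sequence $\mathbf h=(h_k)_{k\geq0}$ of nonnegative functions, let $|\mathbf h|=\sum_kh_k$ and $S\mathbf h=\sum_k2^{-ks}P_kh_k$. Then $S\mathbf h\leq\Is|\mathbf h|$, and by~\eqref{dyadic}
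\[
\Gs_1(S\mathbf h)\lesssim\sum_{j,k}2^{-|j-k|\min(s,1-s)}(P_j+P_k+P_jP_k)h_k.
\]
The integral of the right-hand side against $\phi\geq0$ is $\lesssim\int|\mathbf h|\,M_*M_*\phi\,d\mu$. Hence $\|S\mathbf h\|_{F^{p,1}_\alpha}\lesssim\||\mathbf h|\|_p$.

Let $\mathcal K$ be the set of $\phi\in L^p$ such that $\phi\leq S\mathbf h$ for some $\mathbf h$ with $\||\mathbf h|\|_p\leq1$. It is convex. It is also closed, as one sees by taking weak limits of each coordinate $h_k$. If $\phi\notin\mathcal K$, the Hahn--Banach theorem therefore gives $\nu\in L^{p'}$, necessarily nonnegative, such that
\[
\int\phi\,\nu\,d\mu>\sup_{\||\mathbf h|\|_p\leq1}\int\sum_kc_kh_k\,d\mu=\|\sup_kc_k\|_{p'},
\]
with $c_k$ as in Lemma~\ref{MW}. On the other hand, that lemma shows that
\[
\int\nu\,\Is h\,d\mu=\int h\sum_kc_k\,d\mu\leq C\|h\|_p\|\sup_kc_k\|_{p'}.
\]
Consequently, for each $h\geq0$ there is $\mathbf h$ with $\Is h\leq S\mathbf h$ and $\||\mathbf h|\|_p\leq C\|h\|_p$.

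Let $h^0$ be the sum of $2(|g|+\Gs_\infty g)$ and a strictly positive function of $L^p$ norm at most $\|g\|_p$. Then $|g|\leq\Is h^0$ by~\eqref{dec}. Given $h^i$, choose $\mathbf h^i$ as above and set $h^{i+1}=|\mathbf h^i|$, so that $\Is h^i\leq S\mathbf h^i\leq\Is h^{i+1}$. The functions $h=\sum_{i\geq0}(2C)^{-i}h^i$ and $u=\sum_{i\geq0}(2C)^{-i}S\mathbf h^i$ have the required properties.
\end{proof}

\subsection{Capacities and multipliers}
\begin{definition}
The capacity of a measurable set $E$ is
\[
\capa(E)=\capa_{\alpha,p}(E)=\inf\{\|g\|_{L^p_\alpha}^p\colon g\geq1\text{ a.e.\ on }E\}.
\]
For a measurable function $\phi$, we denote by $[\phi]\in[0,\infty]$ the least constant such that $\int_E|\phi|^pd\mu\leq[\phi]^p\capa(E)$ for all sets $E$ of finite capacity.
\end{definition}
Note that $\capa(E)\geq\mu(E)$, so that $[\phi]\leq\|\phi\|_\infty$. If $X$ is any of our spaces, $MX$ is the space of functions $f$ for which $g\mapsto fg$ is bounded on $X$, with the operator norm. We have
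\begin{equation}\label{Linfty}
\|f\|_\infty\leq\|f\|_{MX}.
\end{equation}
Indeed $\|f^Ng\|_p\leq\|f\|_{MX}^N\|g\|_X$ for all $N$, and $X$ contains the strictly positive functions $P_0h$ with $0<h\in L^p$.

\section{Multipliers of Sobolev and Triebel--Lizorkin spaces}\label{Sec:TL}
The main result of the paper is the following.

\begin{theorem}\label{teoTL}
Let $T_t$ be any Markov semigroup. Suppose $p\in(1,\infty)$, $q\in[1,\infty]$ and $0<\alpha<2/p$.
\begin{itemize}
\item[(1)] $f\in MF^{p,q}_\alpha$ if and only if $f\in L^\infty$ and $[\Gs_qf]<\infty$. Moreover
\[
\|f\|_{MF^{p,q}_\alpha}\asymp\|f\|_\infty+[\Gs_qf].
\]
\item[(2)] $f\in ML^p_\alpha$ if and only if $f\in L^\infty$ and $\sup_n[\Ls_n^{\alpha/2}f]<\infty$. In this case $\Ls_n^{\alpha/2}f$ converges to a function $\Ls^{\alpha/2}f$ in $L^p(E)$ for every $E$ of finite capacity, and
\[
\|f\|_{ML^p_\alpha}\asymp\|f\|_\infty+\sup_n[\Ls_n^{\alpha/2}f]\asymp\|f\|_\infty+[\Ls^{\alpha/2}f].
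\]
\end{itemize}
The constants depend only on $p$, $q$ and $\alpha$.
\end{theorem}

Its range cannot be enlarged.

\begin{theorem}\label{teosharp}
There is a Markov semigroup for which both parts of Theorem~\ref{teoTL} fail for all $p$, $q$ and $\alpha\in[2/p,2)$. There is a symmetric one for which they fail for all $p$, $q$ and $\alpha\in(2/p,2)$.
\end{theorem}

The assumption $\alpha p<2$, that is $sp<1$, enters the proof of Theorem~\ref{teoTL} only through the next proposition.

\begin{proposition}\label{key}
Suppose $sp<1$. Let $U=\Is h$ with $0<h\in L^p$, let $|v|\leq U$, and set $\rho_j(v)=\E_j(|\Delta v|^2/\ov U)$. Then, for all $n\geq1$,
\[
\Big\|\sum_{j=1}^n2^{js}\rho_j(v)\Big\|_p\lesssim\|H_nv\|_p.
\]
\end{proposition}
\begin{proof}
Let $H=H_nv$ and $\sigma_j(v)=\E_j(|\Delta v|^{p+1}/\ov U)$. We first show that
\begin{equation}\label{besovstep}
\sum_{j=1}^n2^{jsp}\int\sigma_j(v)\,d\mu\lesssim\|H\|_p^p.
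\end{equation}
For $\lambda>0$ put $\psi(\lambda)=H\min(\lambda,H)^p/\lambda$. This equals $H\lambda^{p-1}$ if $\lambda\leq H$, and $H^{p+1}/\lambda$ otherwise. Hence $\sum_k\psi(\lambda_k)\lesssim H^p$ whenever $\lambda_{k+1}\geq2^s\lambda_k$ for all $k$. The numbers
\[
b_k=\int\big(\psi(2^{ks}U_k)+\psi(2^{ks}U)\big)\,d\mu
\]
therefore satisfy $\sum_kb_k\lesssim\|H\|_p^p$.

Fix $j\leq n$. With the notation of~\eqref{dec}, write
\begin{equation}\label{split}
v=Z_j+\sum_{1\leq k<j}G_k,\qquad G_k=P_kv_k,
\end{equation}
where $Z_1=v$ and $Z_j=D_{j-1}v$ for $j\geq2$. We have $G_1=v-D_1v$ and $G_k=(D_{k-1}-D_k)v$ for $k\geq2$. Also $P_j-P_k=D_k-D_j$. Hence~\eqref{dyadic} and~\eqref{pot} give, for $k<j$,
\[
|G_k|\lesssim\min(U_k,2^{-ks}H),\qquad|D_jG_k|\lesssim2^{k-j}2^{-ks}H,\qquad|Z_j|\lesssim\min(U,2^{-js}H).
\]
Lemma~\ref{convex}, with $W=U_k\leq U$ and $\theta=2^{k-j+1}$, then yields
\[
\int\sigma_j(G_k)\,d\mu\lesssim2^{k-j}2^{-ksp}b_k.
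\]
Since $P_j$ is a contraction of $L^1$, also
\[
\int\sigma_j(Z_j)\,d\mu\lesssim\int\frac{|Z_j|^{p+1}}{U}\,d\mu\lesssim2^{-jsp}b_j.
\]
By Minkowski's inequality,
\[
\Big(2^{jsp}\int\sigma_j(v)\,d\mu\Big)^{\frac1{p+1}}\lesssim\sum_{k=1}^j\big(2^{-(j-k)(1-sp)}b_k\big)^{\frac1{p+1}}.
\]
As $sp<1$, Young's inequality in $\ell^{p+1}$ proves~\eqref{besovstep}.

Let now $A=(\sum_{j\leq n}2^{jsp}\sigma_j(v))^{1/p}$. By H\"older's inequality and $\ov U\geq U(x)$,
\[
2^{js}\rho_j(v)\leq2^{js}\sigma_j(v)^{\frac2{p+1}}U^{-\frac{p-1}{p+1}}\leq A\Big(\frac{A}{2^{js}U}\Big)^{\frac{p-1}{p+1}}.
\]
Moreover $|\Delta v|\leq\ov U$, so that by~\eqref{pot}
\begin{equation}\label{trivial}
\rho_j(v)\leq U+P_jU\lesssim U.
\end{equation}
At each point we use the first bound when $2^{js}U\geq A$, and the second otherwise. Both series are geometric, whence $\sum_{j\leq n}2^{js}\rho_j(v)\lesssim A$. The conclusion follows from~\eqref{besovstep}.
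\end{proof}

A first consequence is the capacitary strong type inequality.

\begin{proposition}\label{strong}
Suppose $sp<1$. Then, for all $g\in Y$ and all measurable $\phi$,
\[
\sum_{m\in\mathbb Z}2^{mp}\capa(\{|g|>2^m\})\lesssim\|g\|_Y^p,\qquad[\phi]\asymp\sup_{\|g\|_Y\leq1}\|\phi g\|_p.
\]
\end{proposition}
\begin{proof}
Fix a smooth function $\Phi$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Let $\Phi_m(a)=2^m\Phi(2^{-m}a)$. Then $\sum_m|\Phi_m^{(i)}(a)|\lesssim a^{1-i}$ for $i=0,1,2$, and hence
\[
\sum_m|\Phi_m(b)-\Phi_m(a)-\Phi_m'(a)(b-a)|\lesssim\frac{(b-a)^2}{a+b}\qquad(a,b\geq0).
\]
Here one uses $i=2$ if $a/2\leq b\leq2a$, and $i=1$ otherwise. Thus every $u\geq0$ in $L^p$ satisfies
\begin{equation}\label{trunc}
\sum_m\Phi_m(u)\lesssim u,\qquad\sum_m|D_j\Phi_m(u)|\lesssim|D_ju|+\E_j\frac{|\Delta u|^2}{\ov u}.
\end{equation}
Take $u$ as in Proposition~\ref{majorant}. The last term is then at most $\rho_j(u)$. Since $\ell^1\subseteq\ell^p$, Proposition~\ref{key} applied to a fixed multiple of $u$ gives
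\[
\sum_m\|\Phi_m(u)\|_{F^{p,1}_\alpha}^p\lesssim\|u\|_{F^{p,1}_\alpha}^p\lesssim\|g\|_Y^p.
\]
As $\Phi_m(u)=2^m$ on $\{|g|>2^m\}$, the first statement follows from Lemma~\ref{basic}~(3).

Splitting $\int|\phi g|^pd\mu$ according to the level sets of $g$, we deduce that $\|\phi g\|_p\lesssim[\phi]\|g\|_Y$. Conversely, if $0<\capa(E)<\infty$, Proposition~\ref{majorant} provides $u\geq\mathbf 1_E$ with $\|u\|_Y^p\lesssim\capa(E)$. This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoTL}]
By~\eqref{Linfty} we may assume that $\|f\|_\infty=1$. Let $\|g\|_Y=1$, take $u$ and $U$ as in Proposition~\ref{majorant}, and let $v$ be either $g$ or $u$.

The identities
\[
u(x)\Delta f=\Delta(fu)-f(y)\Delta u,\qquad u(y)\Delta f=\Delta(fu)-f(x)\Delta u
\]
show that $\ov U|\Delta f|\leq2|\Delta(fu)|+2|\Delta u|$. Therefore $\E_j(\ov U|\Delta f|^2)\lesssim\rho_j(fu)+\rho_j(u)$. Since $|fu|\leq u\lesssim U$, Proposition~\ref{key} and Lemma~\ref{basic} give
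\begin{equation}\label{osc}
\Big\|\sum_{j=1}^n2^{js}\,\E_j(\ov U|\Delta f|^2)\Big\|_p\lesssim1+\|fu\|_{(n)}.
\end{equation}
They also give $\|\sum_{j\leq n}2^{js}\rho_j(v)\|_p\lesssim1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{comm}
\Big\|\sum_{j=1}^n2^{js}\,\E_j|\Delta f\,\Delta v|\Big\|_p\lesssim(1+\|fu\|_{(n)})^{1/2}.
\end{equation}
We combine this with~\eqref{leibniz} and~\eqref{Bt}. When $Y=L^p_\alpha$ we also use~\eqref{bal}, in which the terms $B_t(f,v)$ with $t\geq1/2$ contribute at most $C\|v\|_p$ to the norm. In both cases
\begin{equation}\label{main}
\big|\,\|fv\|_{(n)}-\|v\Lambda_nf\|_p\big|\lesssim(1+\|fu\|_{(n)})^{1/2}.
\end{equation}

Suppose that $f\in MY$. Then~\eqref{main} with $v=g$ gives $\|g\Lambda_nf\|_p\lesssim\|f\|_{MY}$. By Proposition~\ref{strong}, $\sup_n[\Lambda_nf]\lesssim\|f\|_{MY}$.

Conversely, suppose that $N=\sup_n[\Lambda_nf]$ is finite, so that $\|v\Lambda_nf\|_p\lesssim N$ by Proposition~\ref{strong}. The truncated norm $\|fu\|_{(n)}$ is finite because $fu\in L^p$. Hence~\eqref{main} with $v=u$ implies $\|fu\|_{(n)}\lesssim1+N$. Then~\eqref{main} with $v=g$ implies $\|fg\|_{(n)}\lesssim1+N$, and $\|fg\|_Y\lesssim1+N$ by Lemma~\ref{basic}~(1).

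If $Y=F^{p,q}_\alpha$, then $N=[\Gs_qf]$ by monotone convergence, and (1) is proved. To complete (2), let $f\in ML^p_\alpha$. By~\eqref{leibniz},
\[
u\,\Ls_n^sf=\Ls_n^s(fu)-f\Ls_n^su+\frac{\sin\pi s}{\pi}\int_{2^{-n}}^\infty(t-2^{-n})^{-s}B_t(f,u)\,\frac{dt}t.
\]
The first two terms converge in $L^p$ as $n\to\infty$. So does the part of the integral over $t>2^{-J}$, for fixed $J\geq1$. The remaining part is at most $C\sum_{j\geq J}2^{js}\E_j|\Delta f\,\Delta u|$, which tends to $0$ in $L^p$ as $J\to\infty$ by~\eqref{comm}. Hence $u\,\Ls_n^sf$ converges in $L^p$. Since $u>0$, and $u$ can be chosen to be at least $1$ on a given set of finite capacity, the limit $\Ls^sf$ exists as stated and $[\Ls^sf]\leq N$. Finally, letting $n\to\infty$ in~\eqref{main} and arguing as before, we get $\|f\|_{ML^p_\alpha}\lesssim1+[\Ls^sf]$.
\end{proof}

\begin{corollary}
Let $T_t$ be any Markov semigroup, and suppose $0<\alpha<2/p$.
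\begin{itemize}
\item[(1)] If $f\in L^\infty$ and $T_tf=f$ for all $t$, then $\|\Ls^{\alpha/2}(fg)\|_p\lesssim\|f\|_\infty\|\Ls^{\alpha/2}g\|_p$ for all $g\in L^p_\alpha$.
\item[(2)] If a characteristic function is a multiplier of one of the spaces $L^p_\alpha$ and $F^{p,q}_\alpha$, $q\in[1,\infty]$, then it is a multiplier of all of them.
\end{itemize}
\end{corollary}
\begin{proof}
In (1) we have $\Ls_n^sf=0$. Apply Theorem~\ref{teoTL} to $\lambda\Ls$ and let $\lambda\to\infty$.

If $f$ is a characteristic function, then $|(I-R_t)f|=B_t(f,f)$. If it belongs to $MY$ for some $Y$, then~\eqref{osc} and Proposition~\ref{strong} show that $[\Gs_1f]<\infty$. Since $\Lambda_nf\lesssim1+\Gs_1f$ for every $Y$ by~\eqref{Bt}, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teosharp}]
Let $\Omega$ consist of the half-line $(-\infty,0)$, with Lebesgue measure, and of the two half-lines $(0,\infty)\times\{\pm1\}$, each with half the Lebesgue measure. A particle moves to the right at unit speed and, at the origin, chooses either branch with probability $1/2$. The resulting semigroup preserves $\mu$.

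Let $f=0$ on $(-\infty,0)$ and $f(x,\pm1)=\pm1$. Then $T_tf=f$, so that $\Gs_qf=\Ls_n^sf=0$. Let $g=f\phi(x)$, where $0\leq\phi\in C_c^1(\R)$ equals $1$ on $[-1,1]$. Since $T_tg=f\phi(x+t)$, we have $g\in\Dom(\Ls)\subseteq Y$. The function $fg$ equals $\phi$ on both branches and vanishes for $x<0$. Given $x\in(-1/2,0)$, choose $j$ with $2^{-j}\asymp|x|$; then $|D_j(fg)(x)|\gtrsim1$. Hence $\Gs_\infty(fg)(x)\gtrsim|x|^{-s}$, and $fg\notin Y$ if $sp\geq1$.

For the symmetric example, let $\Omega=\{1,2,\dots\}\times\{-1,0,1\}$, with $\mu(i,\pm1)=1$ and $\mu(i,0)=1/i$. Define
\[
\Ls g(i,\pm1)=g(i,\pm1)-g(i,0),\qquad\Ls g(i,0)=i\,\big(2g(i,0)-g(i,1)-g(i,-1)\big).
\]
The function $f(i,a)=a$ satisfies $T_tf=\e^{-t}f$, so that $\Lambda_nf$ is bounded uniformly in $n$. Its restriction $g^i$ to the $i$-th triple has $\|g^i\|_Y\asymp1$. However, with $t=2^{-j}$,
\[
D_j(fg^i)(i,0)=-\frac{2it}{1+(2i+1)t}.
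\]
Taking $t\asymp1/i$ gives $\|fg^i\|_Y\gtrsim i^{s-1/p}$, which is unbounded if $sp>1$.
\end{proof}

\section{Multipliers of Besov spaces}\label{Sec:B}
Since $B^{p,p}_\alpha=F^{p,p}_\alpha$, we suppose that $q\neq p$. Auxiliary sequences now enter the characterization, as they already do on $\R^d$ for $\alpha>d/p$ and $q<p$~\cite{NS}.

\begin{definition}\label{defW}
Let $1/r=|1/p-1/q|$, $\kappa=1/p$ and $\delta=\frac12\min(s,\kappa-s)$. We denote by $\Ws$ the set of positive sequences $\omega=(\omega_j)_{j\geq0}$ such that $\omega_j\leq2^{\delta|j-k|}\omega_k$ for all $j,k$, and
\[
\|\omega\|_{\ell^r}\leq1\quad\text{if }q>p,\qquad\|1/\omega\|_{\ell^r}\leq1\quad\text{if }q<p.
\]
For $\omega\in\Ws$ let $\|g\|_\omega=\|\omega\beta(g)\|_{\ell^p}$ and $\capa_\omega(E)=\inf\{\|g\|_\omega^p\colon g\geq1\text{ a.e.\ on }E\}$. For $f\in L^\infty$ and $\gamma,\omega\in\Ws$, we denote by $\Cs_f(\gamma,\omega)$ the least constant $C$ such that
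\[
\sum_{j\geq1}(2^{js}\gamma_j)^p\int_E|D_jf|^p\,d\mu\leq C^p\capa_\omega(E)\qquad\text{whenever }\capa_\omega(E)<\infty.
\]
\end{definition}

\begin{theorem}\label{teoB}
Let $T_t$ be any Markov semigroup. Suppose $p\in(1,\infty)$, $q\in[1,\infty]\setminus\{p\}$ and $0<\alpha<2/p$. Set
\[
\Cs_f=\sup_{\gamma\in\Ws}\inf_{\omega\in\Ws}\Cs_f(\gamma,\omega)\quad\text{if }q>p,\qquad\Cs_f=\sup_{\omega\in\Ws}\inf_{\gamma\in\Ws}\Cs_f(\gamma,\omega)\quad\text{if }q<p.
\]
Then $f\in MB^{p,q}_\alpha$ if and only if $f\in L^\infty$ and $\Cs_f<\infty$. Moreover $\|f\|_{MB^{p,q}_\alpha}\asymp\|f\|_\infty+\Cs_f$.
\end{theorem}

The proof uses the following estimate at a single scale: for $0\leq h\in L^p$,
\begin{equation}\label{hell}
\|D_jP_kh\|_p+\Big\|\E_j\frac{|\Delta P_kh|^2}{\ov{P_kh}}\Big\|_p\lesssim\min(1,2^{(k-j)\kappa})\|h\|_p.
\end{equation}
This is trivial for $j\leq k$. For $j>k$ we have $\|D_jP_kh\|_p\lesssim2^{k-j}\|h\|_p$ by~\eqref{dyadic}. By Fatou's lemma we may assume $h>0$, and Lemma~\ref{convex} with $G=W=P_kh$ gives $\int\E_j(|\Delta W|^{p+1}/\ov W)\,d\mu\lesssim2^{k-j}\|h\|_p^p$. Since $(|\Delta W|^2/\ov W)^p\leq|\Delta W|^{p+1}/\ov W$, estimate~\eqref{hell} follows from Jensen's inequality.

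The expression $|\Delta u|^2/\ov u$ is subadditive in $u\geq0$. Hence, if $u=\sum_kP_kh_k$ with $h_k\geq0$, then
\begin{equation}\label{synth}
\beta_j(u)+2^{js}\Big\|\E_j\frac{|\Delta u|^2}{\ov u}\Big\|_p\lesssim\sum_k2^{-2\delta|j-k|}\,2^{ks}\|h_k\|_p\qquad(j\geq0).
\end{equation}

We write $B=B^{p,q}_\alpha$. Given $f\in L^\infty$, we set $\tau_0(g)=0$, $\tau_j(g)=2^{js}\|gD_jf\|_p$ for $j\geq1$, and
\[
N_f=\sup_{\|g\|_B\leq1}\|\tau(g)\|_{\ell^q}.
\]

\begin{proposition}\label{reduction}
Suppose $sp<1$ and $f\in L^\infty$. Then $\|f\|_{MB}\asymp\|f\|_\infty+N_f$.
\end{proposition}
\begin{proof}
We may assume that $\|f\|_\infty=1$ and that $K=\min(\|f\|_{MB},1+N_f)$ is finite. Note that $K\geq1$. Since $\|P_kh\|_B\lesssim2^{ks}\|h\|_p$, one of the two quantities
\[
\|D_j(fP_kh)\|_p,\qquad\|P_kh\cdot D_jf\|_p
\]
is $\lesssim K\min(1,2^{(k-j)s})\|h\|_p$ for all $j,k\geq1$ and $h\in L^p$.

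Choose $s'\in(0,s)$ with $s'+\kappa>2s$, and let $Y=F^{p,p}_{2s'}$. By~\eqref{dec} and Young's inequality, the first alternative gives $\|f\|_{MY}\lesssim K$. The second gives $\|g\,\Gs_pf\|_p\lesssim K\|g\|_Y$, where $\Gs_p$ is formed with $s'$. By Proposition~\ref{strong} and Theorem~\ref{teoTL}, we again get $\|f\|_{MY}\lesssim K$.

Thus~\eqref{osc}, applied to the function $P_0h$ with $h\geq0$, proves the case $k=0$ of
\[
\|\E_j(\ov{P_kh}\,|\Delta f|^2)\|_p\lesssim K2^{(k-j)s'}\|h\|_p\qquad(j>k).
\]
The general case follows by running the same argument for $2^{-k}\Ls$, which only shifts all indices by $k$. By~\eqref{hell} and the Cauchy--Schwarz inequality, for all $h\in L^p$,
\[
\big\|\E_j|\Delta f\,\Delta P_kh|\big\|_p\lesssim K^{1/2}\min\big(1,2^{(k-j)(s'+\kappa)/2}\big)\|h\|_p.
\]
By~\eqref{dec} and Young's inequality, the sequence $e_j=2^{js}\|\E_j|\Delta f\,\Delta g|\|_p$ satisfies $\|e\|_{\ell^q}\lesssim K^{1/2}\|g\|_B$. Since $|\beta_j(fg)-\tau_j(g)|\leq\beta_j(g)+e_j$ by~\eqref{leibniz}, the proposition follows.
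\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoB}]
By~\eqref{Linfty} and Proposition~\ref{reduction}, it suffices to show that $N_f\asymp\Cs_f$.

Suppose $\|g\|_\omega<\infty$, and let $u=\sum_kP_k|g_k|\geq|g|$, with $g_k$ as in~\eqref{dec}. By~\eqref{trunc}, \eqref{synth} and the slow variation of $\omega$, we have $\sum_m\|\Phi_m(u)\|_\omega^p\lesssim\|g\|_\omega^p$. As in Proposition~\ref{strong}, this implies
\begin{equation}\label{twoweight}
\Cs_f(\gamma,\omega)\asymp\sup_{\|g\|_\omega\leq1}\|\gamma\tau(g)\|_{\ell^p}.
\end{equation}
A nonnegative sequence $\xi\in\ell^r$ is dominated by the slowly varying sequence $\widetilde\xi_j=\sum_k2^{-\delta|j-k|}\xi_k$, whose $\ell^r$ norm is comparable. By H\"older's inequality and its converse, $\|a\|_{\ell^q}$ is therefore comparable to $\sup_{\omega\in\Ws}\|\omega a\|_{\ell^p}$ if $q>p$, and to $\inf_{\omega\in\Ws}\|\omega a\|_{\ell^p}$ if $q<p$. Together with~\eqref{twoweight}, this gives $N_f\lesssim\Cs_f$.

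Suppose now that $N_f<\infty$. Consider the convex cone of pairs of sequences $(a,b)$ such that $a$ is finitely supported and
\[
0\leq a_j\leq\sum_i\tau_j(g^i)^p,\qquad b_j=\sum_i\beta_j(g^i)^p,
\]
for finitely many $g^i\in\Dom(\Ls)$. Note that $b_j=O(2^{-j(1-s)p})$. By Minkowski's inequality, the function $u=\sum_kP_k(\sum_i|g^i_k|^p)^{1/p}$ dominates $(\sum_i|g^i|^p)^{1/p}$. Hence $a_j\leq\tau_j(u)^p$, and~\eqref{synth} gives
\[
\|a\|_{\ell^{q/p}}\leq CN_f^p\|b\|_{\ell^{q/p}}.
\]
The set $\mathcal Z=\{\zeta\colon\zeta_j\geq2^{-j},\ \sum_{j\geq0}\zeta_j\leq3\}$ is convex, and compact in the product topology. Fix $\gamma\in\Ws$ if $q>p$, or $\omega\in\Ws$ if $q<p$. To each pair $(a,b)$ associate, respectively, the function of $\zeta\in\mathcal Z$
\[
\sum_j\gamma_j^pa_j-CN_f^p\sum_j\zeta_j^{p/r}b_j\qquad\text{or}\qquad\sum_j\zeta_j^{-p/r}a_j-CN_f^p\sum_j\omega_j^pb_j.
\]
These functions are convex and continuous, and form a convex family. Each is nonpositive at some point of $\mathcal Z$, by H\"older's inequality and its case of equality. By Ky Fan's minimax theorem~\cite{Fan}, they are all nonpositive at a common point $\zeta$.

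Let $\xi=\zeta^{1/r}$. Take $\omega=c\widetilde\xi$ if $q>p$, or $\gamma=1/(c\widetilde\xi)$ if $q<p$, with $c\asymp1$ such that the sequence belongs to $\Ws$. Then $\|\gamma\tau(g)\|_{\ell^p}\lesssim N_f\|g\|_\omega$ for $g\in\Dom(\Ls)$. This extends to all $g$ by Fatou's lemma, since $P_ng\to g$ in $L^p$ and $\beta_j(P_ng)\leq\beta_j(g)$. By~\eqref{twoweight}, $\Cs_f\lesssim N_f$.
\end{proof}

\section{Lie groups, curvature bounds and wider ranges}\label{Sec:wide}
In this section $T_t$ is symmetric. Fix $r\in(1,\min(p,2))$, and for $0\leq g\in L^p$ let
\[
g^\sharp=\sup_{t>0}(T_tg^r)^{1/r}.
\]
Then $g\leq g^\sharp$, and $\|g^\sharp\|_p\lesssim\|g\|_p$ by Stein's maximal theorem~\cite[Chapter III]{Stein}. Let $\Var_t(\phi)=T_t\phi-(T_t\sqrt\phi)^2$ be the variance of $\sqrt\phi$. We consider the following condition: there are $b_0,C_0>0$ such that
\begin{equation}\label{V}
\Var_t(T_bg)\leq C_0\,\frac tb\,g^\sharp\qquad(0<t\leq b\leq b_0,\ 0\leq g\in L^p).
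\end{equation}

\begin{theorem}\label{teowide}
If~\eqref{V} holds, then Theorems~\ref{teoTL} and~\ref{teoB} hold for all $\alpha\in(0,2)$, with $\kappa=(1+s)/2$ in Definition~\ref{defW} and with constants depending also on $r$, $b_0$ and $C_0$. This is the case, for all $p\in(1,\infty)$, if $\Ls$ is
\begin{itemize}
\item[(1)] the intrinsic sub-Laplacian of a left-invariant H\"ormander system on a connected Lie group, with a left Haar measure, as in~\cite{BPV};
\item[(2)] the Laplacian of a complete weighted Riemannian manifold whose Bakry--\'Emery Ricci curvature is bounded below, or the Ornstein--Uhlenbeck operator on Wiener space.
\end{itemize}
In case {\rm(2)} the constants do not depend on the dimension.
\end{theorem}

We begin with a pointwise version of~\eqref{hell}.

\begin{lemma}\label{hellpoint}
Suppose that~\eqref{V} holds, and let $\kappa\in(0,1)$. If $0\leq g\in L^p$, $j>k\geq0$ and $W=P_kg$, then $\E_j(|\Delta W|^2/\ov W)\lesssim2^{(k-j)\kappa}g^\sharp$.
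\end{lemma}
\begin{proof}
Since $(T_\tau g)^\sharp\leq g^\sharp$ and $\Var_t(T_bg)\leq g^\sharp$, condition~\eqref{V} gives
\[
\Var_t(T_bg)\lesssim\min(1,t+t/b)\,g^\sharp\qquad\text{for all }t,b>0.
\]
By the reverse Minkowski inequality in $L^{1/2}$, the functional $\Var_t$ is convex. Averaging over $b$, we obtain $\Var_t(W)\lesssim(2^kt)^\kappa g^\sharp$. Moreover $|T_tW-W|\lesssim\min(1,2^kt)\,g^\sharp$, because $\Ls W=2^k(g-W)$. Therefore
\begin{align*}
T_tW-2\sqrt W\,T_t\sqrt W+W&=\Var_t(W)+(T_t\sqrt W-\sqrt W)^2\\
&\leq2\Var_t(W)+|T_tW-W|\lesssim(2^kt)^\kappa g^\sharp.
\end{align*}
Setting $t=2^{-j}\tau$ and integrating against $\e^{-\tau}d\tau$, we get $\E_j|\Delta\sqrt W|^2\lesssim2^{(k-j)\kappa}g^\sharp$. Finally, $|\Delta W|^2/\ov W\leq2|\Delta\sqrt W|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teowide}]
The assumption $sp<1$ was used only for Proposition~\ref{key}, and to have~\eqref{hell} with some $\kappa>s$. The latter now follows from Lemma~\ref{hellpoint}. We prove the former for all $s\in(0,1)$, keeping its notation.

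Let $K=H^\sharp$ and $\xi_k=2^{-ks}K/U$. If $|Z|\lesssim U$, then
\[
\frac{|\Delta Z|^2}{\ov U}\lesssim U(x)^{1-r}\big(|Z(x)|^r+|Z(y)|^r\big).
\]
If in addition $|Z|^r+P_j|Z|^r\lesssim(2^{-ks}K)^r$, it follows that $\rho_j(Z)\lesssim2^{-ks}K\xi_k^{r-1}$.

Consider the decomposition~\eqref{split}. The last estimate applies to $Z_j$ with $k=j$. Since $|v_k|\lesssim\min(U,2^{-ks}H)$, it also applies to $P_kv_k^+$ and $P_kv_k^-$, and so does Lemma~\ref{hellpoint}. As $\xi_k=2^{(j-k)s}\xi_j$, for $k<j$ and $\theta\in(0,1)$ we obtain
\begin{align*}
2^{js}\rho_j(G_k)&\lesssim K2^{(j-k)s}\min\big(2^{(k-j)\kappa},\xi_k^{r-1}\big)\\
&\leq K\xi_j^{\theta(r-1)}2^{-(j-k)[\kappa(1-\theta)-s-s\theta(r-1)]}.
\end{align*}
Fix $\theta$ so small that the bracket is positive. Since $\rho_j^{1/2}$ is a seminorm, $2^{js}\rho_j(v)\lesssim K\xi_j^{\theta(r-1)}$ wherever $\xi_j\leq1$. Where $\xi_j>1$ we have $2^{js}\rho_j(v)\lesssim K/\xi_j$ by~\eqref{trivial}. Hence $\sum_{j\leq n}2^{js}\rho_j(v)\lesssim H^\sharp$, which proves Proposition~\ref{key} in this range.

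It remains to verify~\eqref{V} in the two cases.

(1) Let $X_i$ be the given vector fields, $d_C$ their Carnot--Carath\'eodory distance, and $|y|=d_C(e,y)$. For $t<1$ the heat kernel $p_t$ satisfies Gaussian upper and lower bounds, and $|X_i^2p_t|\leq Ct^{-1}p_{Ct}$; see~\cite[(2.1), (2.2)]{BPV}. Let $\phi=T_bg$, with $g\neq0$ and $b$ small. Comparing kernels, we find
\[
\phi(z)+b|X_i^2\phi(z)|\lesssim\e^{Cd_C(x,z)^2/b}\,T_{Cb}g(x)\leq\e^{Cd_C(x,z)^2/b}g^\sharp(x).
\]
By Taylor's formula, a positive function $F$ on $[-\sqrt b,\sqrt b]$ satisfies
\[
F'(0)^2\lesssim F(0)\big(F(0)/b+\sup|F''|\big).
\]
Applied to $F(\tau)=\phi(z\exp\tau X_i)$, this gives $|X_i\sqrt\phi(z)|^2\lesssim b^{-1}\e^{Cd_C(x,z)^2/b}g^\sharp(x)$. Integrating along a geodesic,
\[
\big|\sqrt{\phi(xy)}-\sqrt{\phi(x)}\big|^2\lesssim b^{-1}|y|^2\e^{C|y|^2/b}g^\sharp(x).
\]
The integral of the left-hand side against $p_t(y^{-1})\,d\mu(y)$ dominates $\Var_t(\phi)(x)$. Since volumes grow at most exponentially, the Gaussian upper bound gives~\eqref{V} when $t/b$ is below a fixed small constant. Otherwise~\eqref{V} is trivial.

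(2) For $t,b\leq1$, the local Poincar\'e inequality and the reverse local logarithmic Sobolev inequality~\cite[Theorems 4.7.2 and 5.5.2]{BGL} read
\[
\Var_t(\phi)\leq Ct\,T_t\frac{|\nabla\phi|^2}{\phi},\qquad\frac{|\nabla T_bg|^2}{T_bg}\leq\frac Cb\big(T_b(g\log g)-T_bg\log T_bg\big),
\]
where $C$ depends only on the curvature bound. By Jensen's inequality the last bracket is at most
\[
r'\,T_bg\,\log\frac{(T_bg^r)^{1/r}}{T_bg}\leq r'(T_bg^r)^{1/r}.
\]
Hence $\Var_t(T_bg)\leq C^2r'\,\frac tb\,(T_{t+b}g^r)^{1/r}$. This inequality is stable under $L^p$ limits. It therefore extends from smooth functions, cylindrical in the case of Wiener space, to all $0\leq g\in L^p$.
\end{proof}

\begin{remark}
Two cases are not decided here. The first is the endpoint $\alpha=2/p$ for symmetric semigroups, since the example which excludes it in Theorem~\ref{teosharp} is not symmetric. The second is the range $\alpha\geq2$, for instance on Wiener space. There the operators $I-R_t$ no longer describe the spaces, and the first order identity~\eqref{leibniz} would have to be replaced.
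\end{remark}

\end{document}
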